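# A short proof of the classification of $H$-primes of quantum partial flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimov proved that the relevant torus-invariant prime ideals of a quantum partial flag variety are completely prime and are parametrized by the pairs $(w,v)\in W^I\times W$ with $v\le w$. We give a direct proof from the Leibniz rule, the $R$-matrix commutation relation and the lifting property of the Bruhat order. No earlier classification of prime ideals is used. In particular, the case of the full flag variety is proved along the way.

## 1. Introduction

Let $\mathbb K$ be a field, and let $q\in\mathbb K^\times$ not be a root of unity. Let $U=U_q(\mathfrak g)$ be the quantized enveloping algebra of a split semisimple Lie algebra, with generators $E_i,F_i,K_i^{\pm1}$, simple roots $\alpha_i$ and Weyl group $W$. Let $H$ be the group generated by the $K_i$, and let $\Lambda$ be the set of dominant integral weights. For a set $I$ of indices put
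$$\Lambda_I=\{\lambda\in\Lambda:(\lambda,\alpha_i)=0\text{ for }i\in I\},\qquad \Lambda_I^\circ=\{\lambda\in\Lambda_I:(\lambda,\alpha_j)>0\text{ for }j\notin I\}.$$
Let $W^I$ be the set of minimal length representatives of $W/W_I$.

Let $V(\lambda)$ be the simple module of highest weight $\lambda\in\Lambda$, with highest weight vector $v_\lambda$. Let $A_\lambda\subset U^*$ be the space of matrix coefficients $u\mapsto\xi(uv_\lambda)$, $\xi\in V(\lambda)^*$. The quantum flag algebras of Lakshmibai–Reshetikhin and Soibelman are
$$A=R_q[G/B]=\bigoplus_{\lambda\in\Lambda}A_\lambda,\qquad A_I=R_q[G/P_I]=\bigoplus_{\lambda\in\Lambda_I}A_\lambda .$$
The group $H$ acts on them by $(Ka)(u)=a(Ku)$. An *$H$-prime* is an $H$-stable prime ideal. An $H$-prime of $A_I$ is *relevant* if it does not contain $\bigoplus_{\lambda\in\Lambda_I^\circ}A_\lambda$.

**Theorem.**

1. *For each pair $v\le w$ in $W$ there is exactly one relevant $H$-prime $P_{v,w}$ of $A$ such that, for all $\lambda$, the space $A_\lambda/(P_{v,w}\cap A_\lambda)$ has highest weight $v\lambda$ and lowest weight $w\lambda$. These ideals are completely prime, and they are all the relevant $H$-primes of $A$.*
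2. *For every $I$, the map $(w,v)\mapsto P_{v,w}\cap A_I$ is a bijection from $\{(w,v)\in W^I\times W: v\le w\}$ onto the set of relevant $H$-primes of $A_I$. All these ideals are completely prime.*

**Previous proofs.** Part 1 is due to Gorelik [G], building on Joseph [Jo]. Part 2 is the main theorem of Yakimov [Y1]. It is stated there in characteristic $0$ with $q$ transcendental, and extended to our hypotheses in a remark. Grassmannians had been treated by Launois, Lenagan and Rigal [LLR].

The proof in [Y1] is the only one I know for general $I$. It identifies subalgebras of localized quotients of $A_I$ with the De Concini–Kac–Procesi algebras $U^w_-$, using the braid group action and PBW bases. It transfers primes by theorems of Passman and of Goodearl–Letzter [GL]. It then quotes the classification of the $H$-primes of $U^w_-$, which is itself a substantial theorem. That classification was derived from Gorelik's work in [Y2], and from Cauchon's deleting derivations in [MC]. The two approaches are compared in [GY].

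**What is new.** The theorem is known, and the contribution here is a proof that needs none of the machinery just listed. It rests on two arguments.

* Replacing a prime by the largest $E_i$-stable ideal inside it changes $w$ to $\max(w,s_iw)$. A division algorithm shows that, for fixed $w$, this loses no information. Together with the analogous operation for $F_i$, this reproduces the recursion that determines the Bruhat order (§4).
* One commutation identity shows that $A$ and $A_I$ have the same local model at $w\in W^I$. The model itself never has to be identified (§5).

**Borrowed ideas.** Lemma 1 is Joseph's argument [Jo, 9.3.8], as adapted in [G, Y1]. Step 1 of §5 and the passage to degree zero in a localization also have counterparts in those works. Largest stable ideals and division for locally nilpotent derivations are classical tools (see [Di]), and related ideas underlie [GL, MC]. The recursion for the Bruhat order is Deodhar's [De]. Everything we use beyond the textbook facts in §2 is proved below.

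## 2. Standard facts

We use the conventions and basic results of [Ja, Chapters 4–8]. The opposite convention for the coproduct replaces $A$ by its opposite ring, which does not affect the theorem. We write $a\doteq b$ for equality up to a nonzero scalar. For weights, $\eta\le\zeta$ means $\zeta-\eta\in\sum_i\mathbb N\alpha_i$.

Let $\tau$ be the composite of the antipode and the Chevalley involution. It reverses products, preserves the coproduct and fixes each $K_i$. The rule $(ua)(u')=a(\tau(u)u')$ extends the action of $H$ and makes $A$ a left $U$-module algebra, with
$$A_\lambda\cong V(\lambda),\qquad A_\lambda A_\mu=A_{\lambda+\mu}.$$

An element is *homogeneous* if it is a weight vector in some $A_\lambda$, and $\lambda$ is then its *degree*. An ideal is *graded* if it is spanned by homogeneous elements. Primeness and complete primeness of a graded ideal can be tested on homogeneous elements: order the grading group and take leading terms.

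A homogeneous element $c$ is *$q$-central* modulo an ideal $P$ if $ca\doteq ac$ modulo $P$ for all homogeneous $a$. If moreover $P$ is prime and $c\notin P$, then $c$ is a nonzero normal element of a prime ring, so it is not a zero divisor modulo $P$.

**Weights.** Weight multiplicities in $A_\lambda$ are $W$-invariant. Every weight $\eta$ satisfies $\eta\le\lambda$ and $|\eta|\le|\lambda|$, with $|\eta|=|\lambda|$ only for $\eta\in W\lambda$. Let $c_w^\lambda$ span the line of weight $w\lambda$. Then
$$c_w^\lambda c_w^\mu\doteq c_w^{\lambda+\mu},$$
because the weight $w(\lambda+\mu)$ has multiplicity one in $A_\lambda\otimes A_\mu$. We normalize $c_e^\lambda(1)=1$, so that $c_e^\lambda c_e^\mu=c_e^{\lambda+\mu}$.

Let $\rho$ be the sum of the fundamental weights, and put $c_w=c_w^\rho$. If $s_iw>w$, then $(w\rho,\alpha_i)>0$. In that case $c_w$ and $c_{s_iw}$ are the highest and lowest vectors of a simple module of dimension at least $2$ for $\langle E_i,F_i,K_i^{\pm1}\rangle$.

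**Leibniz rule.** For $\partial=E_i$ or $F_i$ and homogeneous $a,b$,
$$\partial^n(ab)=\sum_{j=0}^n\kappa_j\,(\partial^ja)(\partial^{n-j}b),\qquad \kappa_j\in\mathbb K^\times. \tag{1}$$
Here each $\kappa_j$ is a Gaussian binomial coefficient times a power of $q$.

**Commutation relation.** Write the quasi-$R$-matrix as $\Theta=1\otimes1+\sum_k y_k\otimes x_k$. Here $x_k$ is a polynomial in the $E_i$ of weight $\beta_k>0$, and $y_k$ is a polynomial in the $F_i$ of weight $-\beta_k$. The only term with $\beta_k=\alpha_i$ is a nonzero multiple of $F_i\otimes E_i$.

For $a\in A_\lambda$ and $b\in A_\mu$ of weights $\eta$ and $\zeta$, put $N(a,b)=(\lambda,\mu)-(\eta,\zeta)\in\mathbb Z$. The map $a\otimes b\mapsto q^{N(a,b)}\Theta(b\otimes a)$ is $U$-linear [Ja, Theorem 7.3]. Hence
$$ab=q^{N(a,b)}\Big(ba+\sum_k(y_kb)(x_ka)\Big). \tag{2}$$
Indeed, both sides define $U$-maps from $A_\lambda\otimes A_\mu$ to the simple module $A_{\lambda+\mu}$, and they agree on $c_e^\lambda\otimes c_e^\mu$.

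We have $N(a,c_w^\mu)=(\lambda-w^{-1}\eta,\mu)$ and $\lambda-w^{-1}\eta\ge0$. Therefore
$$\mu\in\Lambda_I^\circ,\quad N(a,c_w^\mu)=0\quad\Longrightarrow\quad\lambda-w^{-1}\eta\in\sum_{i\in I}\mathbb N\alpha_i. \tag{3}$$

**Weyl group.** Each $\mu\in\Lambda_I^\circ$ has stabilizer $W_I$. If $w\in W^I$, then $w\alpha_i>0$ for all $i\in I$. The lifting property [BB, Proposition 2.2.7] says that, for a simple reflection $s$ with $sw<w$,
$$v\le w\iff\min(v,sv)\le sw. \tag{4}$$

## 3. The extreme weights of a prime

For an $H$-stable ideal $P$, let $\Omega_\lambda(P)$ be the set of weights of $A_\lambda/(P\cap A_\lambda)$.

**Lemma 1.** *Let $P$ be a relevant $H$-prime of $A_I$. Then $P$ is graded, and there are $v,w\in W$ such that, for all $\lambda\in\Lambda_I$:*

* *every $\eta\in\Omega_\lambda(P)$ satisfies $w\lambda\le\eta\le v\lambda$;*
* *$c_v^\lambda$ and $c_w^\lambda$ are nonzero and $q$-central modulo $P$.*

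*Proof.* Call a homogeneous $a\in A_\lambda\setminus P$ *top* if its weight is maximal in $\Omega_\lambda(P)$. Then all $x_ka$ lie in $P$. So (2) gives $ab\equiv q^{N(a,b)}ba \pmod P$ for every homogeneous $b\in A_I$. Thus $a$ is $q$-central and not a zero divisor modulo $P$.

If $b$ is also top, then $0\not\equiv ab\equiv q^{2N(a,b)}ab$, so $N(a,b)=0$. Taking $b=a$ shows that the weight of a top element of $A_\lambda$ lies in $W\lambda$.

By relevance there is a top element $c_v^\mu$ with $\mu\in\Lambda_I^\circ$. Given $\lambda\in\Lambda_I$, choose $n$ with $n\mu-\lambda\in\Lambda_I$. Then $c_v^\lambda c_v^{n\mu-\lambda}\doteq(c_v^\mu)^n\notin P$, so $\Omega_\lambda(P)\neq\emptyset$. Let $\eta$ be a maximal element of this set, and put $\gamma=\lambda-v^{-1}\eta$. By (3), $\gamma$ is orthogonal to $\lambda$. Hence
$$|\lambda|^2=|\eta|^2=|\lambda|^2+|\gamma|^2,$$
and $\eta=v\lambda$. This proves the assertions about $v$. Those about $w$ follow in the same way, because $y_kb\in P$ in (2) when $b$ has minimal weight.

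Being $H$-stable, $P$ is spanned by weight vectors. Suppose $\sum_\nu b_\nu\in P$, where the $b_\nu\in A_\nu$ have a common weight $\eta$. For each $\lambda\in\Lambda_I$, the equation $c_v^\lambda b=\sigma_\lambda(b)c_v^\lambda$ defines an automorphism $\sigma_\lambda$ of $A_I/P$. It multiplies the image of $b_\nu$ by $q^{(\lambda,\nu)-(v\lambda,\eta)}$. Distinct $\nu\in\Lambda_I$ give distinct systems of eigenvalues, so each $b_\nu$ lies in $P$. ∎

The cosets $vW_I$ and $wW_I$ are determined by $P$. In particular, the relevant $H$-primes of $A$ fall into disjoint sets $X(v,w)$, indexed by $W\times W$. The pair $(v,w)$ can be read off from $\Omega_\rho(P)$.

## 4. The full flag variety

In the next two lemmas we fix $i$ and write $s,\alpha,E,F$ for $s_i,\alpha_i,E_i,F_i$.

**Lemma 2.** *Let $P\in X(v,w)$. If $sw<w$, then $EP\subseteq P$. If $sv>v$, then $FP\subseteq P$.*

*Proof.* Suppose $sw<w$. Apply (2) to a homogeneous $a\in P$ and $b=Ec_w$. The element $y_kb$ has weight $w\rho+\alpha-\beta_k$, so by Lemma 1 it lies in $P$ unless $\beta_k=\alpha$. Hence $(Fb)(Ea)\in P$. Since $Fb\doteq c_w$ is not a zero divisor modulo $P$, we get $Ea\in P$.

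If $sv>v$, apply (2) in the same way to $a=Fc_v$ and a homogeneous $b\in P$. This gives $(Fb)c_v\in P$, so $Fb\in P$. ∎

For a graded ideal $P$ of $A$, put
$$P^E=\{a\in A: E^na\in P\text{ for all }n\ge0\}.$$
By (1) this is a graded ideal, the largest $E$-stable one contained in $P$. Define $P^F$ likewise.

**Lemma 3.** *Suppose $sw>w$.*

*(a) The map $P\mapsto P^E$ sends $X(v,w)$ into $X(v,sw)$. If $P$ is completely prime, so is $P^E$.*

*(b) This map is injective. If $P^E$ is completely prime, so is $P$.*

*(c) If also $sv>v$, its image contains every completely prime member of $X(v,sw)$.*

*Symmetrically, if $sv<v$, the same statements hold for $P\mapsto P^F$ from $X(v,w)$ to $X(sv,w)$, the extra hypothesis in (c) being $sw<w$.*

*Proof.* (a) Let $a,b\notin P^E$ be homogeneous, and take $m,n$ least such that $E^ma,E^nb\notin P$. For homogeneous $t$, (1) gives
$$E^{m+n}(atb)\doteq(E^ma)\,t\,(E^nb)\quad\text{in }A/P.$$
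The right side is nonzero for some $t$, and for $t=1$ if $P$ is completely prime. So $P^E$ is prime, and it is completely prime if $P$ is. It is relevant because $P^E\subseteq P$. Say $P^E\in X(v',w')$.

By the definition of $P^E$,
$$\Omega_\rho(P)\subseteq\Omega_\rho(P^E)\subseteq\Omega_\rho(P)-\mathbb N\alpha .$$
Hence $v'=v$. Also $c_{sw}\notin P^E$, since a power of $E$ sends it to a nonzero multiple of $c_w$. Therefore, for some $k\ge 0$,
$$w\rho-k\alpha\le w'\rho\le sw\rho<w\rho .$$
So $w'\rho$ lies on the line $w\rho+\mathbb R\alpha$. The only points of length $|\rho|$ on this line are $w\rho$ and $sw\rho$. Thus $w'=sw$.

(b) Put $c=c_w$ and $z=Fc$, so that $Ec=0$ and $Ez\doteq c$. The weight of $z$ is below $w\rho$, so $z$ belongs to every $P\in X(v,w)$. We divide by $z$.

Let $a$ be homogeneous, and choose $m\geq 0$ with $E^{m+1}a=0$. If $m\ge1$, then (1) gives
$$E^m(ca)\doteq c\,E^ma\doteq E^m(z\,Ea).$$
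So for a suitable scalar $\kappa$, the homogeneous element $ca-\kappa z\,Ea$ is killed by $E^m$. After $m$ such steps we obtain a homogeneous element $a^\circ$ with
$$Ea^\circ=0,\qquad a^\circ\equiv c^ma\pmod{AzA}.$$
The element $a^\circ$ does not depend on $P$ or on $v$. Since $c$ is not a zero divisor modulo $P$,
$$a\in P\iff a^\circ\in P\iff a^\circ\in P^E. \tag{5}$$
Thus $P^E$ determines $P$.

Now suppose $P^E$ is completely prime, and let $a,b\notin P$ be homogeneous. By (5), $a^\circ b^\circ\notin P^E$. As $E$ kills $a^\circ b^\circ$, it follows that $a^\circ b^\circ\notin P$. But $c$ is $q$-central modulo $P$, so $a^\circ b^\circ\doteq c^lab$ in $A/P$ for some $l$. Hence $ab\notin P$.

(c) Let $Z\in X(v,sw)$ be completely prime. By Lemma 2, both $E$ and $F$ act on the domain $D=A/Z$. For nonzero homogeneous $a\in D$, let $\delta(a)$ be the largest $m$ with $E^ma\ne0$. By (1), $\delta(ab)=\delta(a)+\delta(b)$. So the nonzero homogeneous elements with $\delta=0$ form a multiplicative set $M$.

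Let $d\in D$ be the image of $c_{sw}$. It is nonzero and $q$-central by Lemma 1. Moreover $\delta(d)>0$, because $FEd\doteq d$. Hence $dD$ is a graded two-sided ideal disjoint from $M$.

By Zorn's lemma, choose a graded ideal $P/Z\supseteq dD$ maximal among those disjoint from $M$. Any two strictly larger graded ideals meet $M$, and so does their product. Thus $P$ is prime. It is relevant, because $E^{\delta(d)}d\in M$ has degree $\rho$.

Every nonzero $E$-stable graded ideal of $D$ meets $M$, so $P^E=Z$. Since $P\neq Z$, the ideal $P$ is not $E$-stable. If $P\in X(v',w')$, Lemma 2 therefore gives $sw'>w'$. Then (a) gives $(v',sw')=(v,sw)$, so $P\in X(v,w)$.

For the symmetric statements, interchange $E$ with $F$ and highest with lowest weights. The elements used are then $c=c_v$, $z=Ec_v$ and $d=c_{sv}$. The argument relied only on (1), Lemmas 1 and 2, and the rank-one modules of §2, all of which are symmetric under this interchange. ∎

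**Proof of part 1 of the Theorem.** Let $w_0$ be the longest element of $W$.

*Uniqueness.* By Lemma 2, a member of $X(e,w_0)$ is a graded $U$-submodule of $A$. It contains none of the simple modules $A_\lambda$, so it is zero. Raising $w$ and lowering $v$ one simple reflection at a time, Lemma 3 gives an injection
$$X(v,w)\hookrightarrow X(e,w_0)\subseteq\{0\}.$$
So each $X(v,w)$ has at most one member.

*Complete primeness.* The homogeneous elements whose weight is lower than their degree span an ideal $\mathfrak m$. The quotient $A/\mathfrak m$ is the polynomial ring $\mathbb K[\Lambda]$. So $\mathfrak m$ is a completely prime member of $X(e,e)$. By Lemma 3(a), its image $0\in X(e,w_0)$ is completely prime. By Lemma 3(b), so is every member of every $X(v,w)$.

*Existence.* We show by induction on $\ell(w)$ that $X(v,w)\ne\emptyset$ if and only if $v\le w$. For $w=e$, we have $\mathfrak m\in X(e,e)$, while $X(v,e)\neq\emptyset$ forces $\rho\le v\rho$, that is, $v=e$.

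For $w\ne e$, choose $s$ with $sw<w$ and put $u=\min(v,sv)$. Since all the primes involved are completely prime, Lemma 3 gives bijections
$$X(v,w)\ \xrightarrow{\ \sim\ }\ X(u,w)\ \xleftarrow{\ \sim\ }\ X(u,sw).$$
The first is the identity or $P\mapsto P^F$, and the second is $P\mapsto P^E$. By induction, these sets are nonempty exactly when $u\le sw$. By (4), this means $v\le w$. ∎

## 5. Partial flag varieties

We now prove part 2. Fix $w\in W^I$. Let $Y_I$ be the set of relevant $H$-primes $P$ of $A_I$ such that $w\lambda$ is the lowest element of $\Omega_\lambda(P)$ for all $\lambda\in\Lambda_I$. By Lemma 1, these sets partition the relevant $H$-primes of $A_I$ as $w$ runs over $W^I$. Put $Y=\{P_{v,w}:v\le w\}$.

Complete primeness is preserved by intersection with a subalgebra. So it suffices to show that $P\mapsto P\cap A_I$ is a bijection $Y\to Y_I$.

Put $Q=P_{e,w}$. It is stable under every $F_i$ by Lemma 2. It is contained in every $P_{v,w}$, since it is obtained from $P_{v,w}$ by operations $P\mapsto P^{F_i}$.

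**The commutation identity.** Fix $\mu\in\Lambda_I^\circ$ and put $c=c_w^\mu$. Suppose either that $P\in Y_I$ and $\lambda\in\Lambda_I$, or that $P=Q$ and $\lambda\in\Lambda$. We claim that, for $a\in A_\lambda$ of weight $\eta>w\lambda$,
$$ac\doteq\sum_k(y_ka)(x_kc)\quad\text{modulo }P. \tag{6}$$

Write $N=N(a,c)$. All $y_kc$ lie in $P$, so applying (2) in both orders gives
$$ac\equiv q^Nca\equiv q^{2N}\Big(ac+\sum_k(y_ka)(x_kc)\Big)\pmod P.$$
This proves (6) provided $N\ne0$. If $N=0$, then $\gamma=\lambda-w^{-1}\eta$ lies in $\sum_{i\in I}\mathbb N\alpha_i$ by (3). Since $w\in W^I$, this gives $\eta=w\lambda-w\gamma\le w\lambda$, a contradiction.

**Step 1: every $P\in Y_I$ contains $Q\cap A_I$.** Otherwise, for some $\lambda\in\Lambda_I$, choose a homogeneous $a\in(Q\cap A_\lambda)\setminus P$ of minimal weight $\eta$. Then $\eta\ge w\lambda$ because $a\notin P$, and $\eta\ne w\lambda$ because $c_w^\lambda\notin Q$. Each $y_ka$ lies in $Q$, and hence in $P$ by minimality. Now (6) gives $ac\in P$. So $a\in P$, a contradiction.

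It follows that $Y_I$ consists exactly of the graded primes of $A_I$ that contain $Q\cap A_I$ and contain no $c_w^\lambda$ with $\lambda\in\Lambda_I$. Likewise, $Y$ consists of the graded primes of $A$ that contain $Q$ and contain no $c_w^\lambda$ with $\lambda\in\Lambda$.

In the domain $A/Q$ the elements $c_w^\lambda$ are nonzero and $q$-central, so they can be inverted. Put
$$L=(A/Q)\big[(c_w^\lambda)^{-1}:\lambda\in\Lambda\big],\qquad L_I=\big(A_I/(Q\cap A_I)\big)\big[(c_w^\lambda)^{-1}:\lambda\in\Lambda_I\big]\subseteq L.$$
The denominators commute with homogeneous elements up to nonzero scalars. So, exactly as in commutative localization, contraction identifies the graded primes of $L$ with $Y$, and those of $L_I$ with $Y_I$. Let $S$ be the degree zero part of $L_I$. It is a subalgebra, graded by weight.

**Step 2: for every $\lambda\in\Lambda$, the image of $A_\lambda$ in $L$ lies in $c_w^\lambda S$.** We use upward induction on the weight $\eta$ of a homogeneous $a\in A_\lambda$. The claim is clear if $a\in Q$ or $\eta=w\lambda$. Otherwise $\eta>w\lambda$, and (6) gives
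$$a\doteq\sum_k(y_ka)\cdot(x_kc)c^{-1}\quad\text{in }L.$$
Here $y_ka\in c_w^\lambda S$ by induction, and $(x_kc)c^{-1}\in S$ because $\mu\in\Lambda_I$. This proves the claim.

**Conclusion.** By Step 2, each degree component of $L$, and each degree component of $L_I$, has the form $tS$, where $t=(c_w^\nu)^{-1}c_w^\lambda$ is a $q$-central unit of that ring. So for either ring, $J\mapsto J\cap S$ is a bijection from its graded ideals to the weight-graded ideals of $S$. Its inverse is extension of ideals, and it preserves inclusions and products.

Hence $J\mapsto J\cap L_I$ is a bijection from the graded primes of $L$ to those of $L_I$. Under the identifications above, this is the map $Y\to Y_I$, $P\mapsto P\cap A_I$. The Theorem is proved. ∎

## 6. Two complements

The same argument recovers two further results of [Y1]. They are not needed above.

**Cones.** Fix $\mu\in\Lambda_I^\circ$. Lemma 1 and §5 hold verbatim with $\Lambda_I$ replaced by $\mathbb N\mu$ and $\Lambda_I^\circ$ by $\mathbb Z_{>0}\mu$. So part 2 also holds for the algebra $\bigoplus_{\lambda\in\mathbb N\mu}A_\lambda$.

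**Inclusions for fixed $w$.** For $w\in W^I$ and $v,v'\le w$,
$$P_{v,w}\cap A_I\subseteq P_{v',w}\cap A_I\iff v\le v'.$$
The bijection of §5 preserves inclusions in both directions. By (5), so does $P\mapsto P^E$ for fixed $w$. We may therefore assume $I=\emptyset$ and $w=w_0$. Write $P_v=P_{v,w_0}$, so that $P_v^F=P_{\min(v,sv)}$ by Lemmas 2 and 3.

Suppose $P_v\subseteq P_{v'}$. If $v'=e$, then $P_v=0$ and $v=e$. Otherwise choose $s$ with $sv'<v'$. Then $P_{\min(v,sv)}\subseteq P_{sv'}$, and induction on $\ell(v')$ together with (4) gives $v\le v'$.

Conversely, suppose $v\le v'$. The case $v=w_0$ is trivial. Otherwise choose $s$ with $sv>v$, and put $u=\max(v',sv')$. Then $sv\le u$ by (4). Descending induction on $\ell(v)$ gives $P_v=P_{sv}^F\subseteq P_u^F\subseteq P_{v'}$.
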